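\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dist}{dist}
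\DeclareMathOperator{\KS}{KS}

\title[Topological Invariance of Higher Berry Classes]{Topological Invariance of Higher Berry Classes and Continuous Parent Hamiltonians for Invertible States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher Berry class of a family of gapped states on $\Z^d$ is a real cohomology class of degree $d+2$, defined by differentiating the Hamiltonian with respect to the parameters. We prove that for invertible states it is an invariant of the weak$^*$ topology, in every dimension. More precisely, the Kapustin--Sopenko class extends to all weak$^*$-continuous families of uniformly invertible states and is unchanged by weak$^*$-continuous homotopies of such families. No Hamiltonians, inverse states, or disentangling automorphisms are assumed to vary continuously. The class is determined exactly by the reduced density matrices on one finite cube, given to an accuracy that depends only on $d$. Consequently, weak$^*$ spaces of uniformly invertible states can have infinite $\pi_{d+2}$, although the full pure state space is weakly contractible. We also construct gapped parent Hamiltonians that depend continuously on a uniformly invertible state, so that forgetting the Hamiltonian is a homotopy equivalence. The proofs rest on a local form of excision for pure states and on a torus trick in which the puncture is filled by purification.
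\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this paper is to show that the higher Berry class of a family of invertible states survives deformations that are merely continuous. This class was introduced by Kapustin and Spodyneiko \cite{KSp} and constructed rigorously by Kapustin and Sopenko \cite{KSo}. For a family of gapped systems on $\Z^d$, it is the de Rham class of a $(d+2)$-form built from derivatives of the Hamiltonian. Both its definition and its homotopy invariance require derivatives that are bounded uniformly over the lattice.

Our motivation comes from the $C^*$-algebraic approach to parametrized phases. Spiegel, Moreno, Qi, Hermele, Beaudry, and Pflaum \cite{SMQ} developed the theory of norm-continuous families of pure states, and showed by example that a global deformation of a spin system need only be weak$^*$-continuous on ground states. In \cite{BHM} they proposed to model Kitaev's spaces of invertible systems by subspaces of the pure state space with the weak$^*$ topology. The whole pure state space is weakly contractible \cite{SP}, so the proposal depends on whether its natural subspaces retain the known invariants. For $d=1$ there are integral classes for certain continuous families \cite{Spi,SQS}, and \cite{AKS} reports an approach of Kubota and Ogata for $d=1,2$. In general dimension, the constructions known to us use smooth families. Kubota's $\Omega$-spectrum \cite{Kub} is built from such families, and he notes that it is unclear whether continuous homotopies can be replaced by smooth ones.

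Recall that a state is \emph{invertible} if, after stacking with a second state, it is obtained from a product state by a finite-time evolution with rapidly decaying interactions. We call a set of states \emph{uniformly invertible} if these interactions can be chosen to obey common bounds. This is a condition on each state separately, and the choices for nearby states may be unrelated. In \S\ref{sec:invertible} we replace these choices by convex ones, using a local version of the excision of pure states \cite{AAP}. A first consequence is the following; see Theorem \ref{thm:parent} and Corollary \ref{cor:forget}.

\begin{thm*}[Continuous parent Hamiltonians]
On any uniformly invertible set of states there is a choice of frustration-free parent Hamiltonians with gap $1/4$ whose terms depend weak$^*$-continuously on the state. Hence the map from gapped pairs $(H,\omega)$ to states $\omega$ is a homotopy equivalence over this set.
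\end{thm*}

Kitaev has argued that passing from Hamiltonians to ground states should be a weak equivalence, and the absence of a rigorous treatment is pointed out in \cite[\S 1]{BHM}.

In \S\ref{sec:smooth} we review the Kapustin--Sopenko class $\KS(\omega)$. That section contains no new results. In \S\ref{sec:torus} we attach a class to continuous families of states on a finite torus, and in \S\ref{sec:main} we prove our main theorem. It uses only a finite-volume form of invertibility: a state on the cube $B_R$ of radius $R$ is \emph{$(\ell,\varepsilon)$-invertible} if, after stacking, it is within $\varepsilon$ of the output of a circuit of spread $\ell$.

\begin{thm*}[Topological invariance]
For every $d\geq1$ there are constants $M,\varepsilon>0$, depending only on $d$, with the following property. Given a spin system on $\Z^d$ and $R>0$, let $\sU_R$ be the open $\varepsilon$-neighborhood of the set of $(R/M,\varepsilon)$-invertible states on $B_R$. There are classes $\beta_R\in H^{d+2}(\sU_R;\R)$ such that the following hold for every weak$^*$-continuous family of states $\omega$ over a topological space $X$.
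\begin{enumerate}[{\rm (i)}]
\item If $\omega|_{B_R}$ takes values in $\sU_R$ for all $R$ in an interval, then $\omega^*\beta_R$ is the same for all these $R$.
\item If $\omega$ is uniformly invertible, then {\rm (i)} applies to all large $R$. The resulting class $\beta(\omega)\in H^{d+2}(X;\R)$ is natural in $X$, additive under stacking, and invariant under weak$^*$-continuous homotopies with uniformly invertible image.
\item If $\omega$ is a smooth family of invertible states over a compact manifold, then $\beta(\omega)=\KS(\omega)$.
\end{enumerate}
\end{thm*}

The statement is analogous to Novikov's theorem on rational Pontryagin classes. Proposition \ref{prop:unique} shows that $\beta$ is the only local extension of $\KS$.

The proof uses Kirby's torus trick \cite{Kir}. Hastings \cite{Has} brought this trick to lattice systems, treating free fermions, quantum cellular automata, and phases defined by such automata. His scheme is to pull back to a punctured torus, repair and collapse the puncture, and unfurl, and we follow it. The difficulty here is that only the states vary continuously, so there is no continuous family of automata to pull back. We instead choose a mixed state on the punctured torus from a convex set and place its canonical purification at the puncture. Excision and stability of the gap then turn the result into a \emph{smooth} periodic family of gapped Hamiltonians, to which $\KS$ applies.

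In \S\ref{sec:examples} we evaluate the class on the standard pumping families and obtain the following.

\begin{cor*}
For every $d\geq 1$ there is a smooth family of invertible states on $\Z^d$, parametrized by $S^{d+2}$, that has infinite order in $\pi_{d+2}(\sQ)$ for every uniformly invertible set $\sQ$ containing it, where $\sQ$ carries the weak$^*$ topology.
\end{cor*}

We do not treat torsion invariants or non-invertible phases, and we do not claim that the weak$^*$ and smooth homotopy types coincide. Standard locality estimates and a stability lemma are collected in the appendix.

\section{Invertible states and local excision}\label{sec:invertible}

\subsection{Notational preliminaries}
Distances in $\R^d$ and $\T=\R^d/\Z^d$ are measured in the maximum norm. We write $B(z,t)$ and $B^\circ(z,t)$ for closed and open balls, and $B_R=B(0,R)$. A \emph{spin system} is a locally finite family of sites, each with a position and a finite-dimensional Hilbert space. Several sites may share a position. The quasi-local algebra is $\fA$, the subalgebra of the sites in $S$ is $\fA(S)$, and $E_S:\fA\to\fA(S)$ is the tracial conditional expectation. The letter $\Omega$ denotes a pure product state or its vector, and $u\cdot\omega=\omega(u^*\,\cdot\,u)$. No constant in this paper depends on the dimensions of the sites. We write $O(\ell^{-\infty})$ for a quantity that is $O(\ell^{-m})$ for every $m$.

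On $\Z^d$, an element $a$ is \emph{almost local} if the seminorms
\[
\norm{a}_{v,m}=\norm{a}+\sup_{n\geq1}n^m\norm{a-E_{B(v,n)}a}
\]
are finite. An \emph{interaction} is a family $F=(F_v)_{v\in\Z^d}$ of self-adjoint elements with $\norm{F}_m=\sup_v\norm{F_v}_{v,m}<\infty$ for all $m$. It defines the derivation $\delta_F=i\sum_v[F_v,\,\cdot\,]$. A set of interactions is \emph{bounded} if it is bounded in each seminorm. A system on $\R^d$ is regarded as one on $\Z^d$ by grouping its sites into \emph{blocks} $rv+[0,r)^d$, and likewise on tori. A state $\omega$ is a \emph{ground state of $H$ with gap $\gamma$} if
\begin{equation}\label{eq:gap}
-i\,\omega(a^*\delta_H(a))\geq\gamma\big(\omega(a^*a)-|\omega(a)|^2\big)\quad\text{for all local }a .
\end{equation}

Given $\Omega$, let $q_v$ be the projection onto the orthogonal complement of $\Omega$ in the block $v$, and let $N=\sum_vq_v$.

\begin{lem}\label{lem:relative}
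If $W$ is an interaction with $W_v\Omega=0$ for all $v$, then $\sum_v|\ev{\xi,W_v\xi}|\leq C\norm{W}_{d+2}\ev{\xi,N\xi}$ for all vectors $\xi$ in the GNS space of $\Omega$. Here $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $W_{v,n}$ be the partial expectation of $W_v$ in $\Omega$ outside $B(v,n)$, and put $W_{v,-1}=0$. The difference $\Delta_n=W_{v,n}-W_{v,n-1}$ is self-adjoint, is supported in $B(v,n)$, and annihilates $\Omega$. Hence $\pm\Delta_n\leq\norm{\Delta_n}\sum_{w\in B(v,n)}q_w$. Since $\norm{\Delta_n}\leq C\norm{W}_{d+2}(1+n)^{-d-2}$, the claim follows by summing over $n$ and $v$.
\end{proof}

\subsection{Approximation by circuits}

\begin{defn}[\emph{cf.}\ \cite{AKS}]\label{def:invertible}
A state $\omega$ on $\Z^d$ is \emph{invertible} if $\omega\otimes\omega'=\Omega\circ\alpha$ for a state $\omega'$ of a second spin system, a pure product state $\Omega$, and the time-one flow $\alpha$ of a piecewise continuous path of interactions. A set or family of states is \emph{uniformly invertible} if all these paths can be chosen in one bounded set of interactions.
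\end{defn}

A \emph{circuit} is a finite product of layers, each a product of unitary gates acting on disjoint sets of sites. Its \emph{spread} is the sum, over the layers, of the largest diameter of a gate. Conjugation by a circuit of spread $\ell$ enlarges supports by at most $\ell$.

\begin{defn}
Let $S$ be a bounded subset of $\R^d$ or $\T$. A state $\omega$ of $\fA(S)$ is \emph{$(\ell,\varepsilon)$-invertible on $S$} if there are a finite auxiliary spin system $\fA'$, a state $\omega'$ of $\fA'(S)$, a pure product state $\Omega$ of $\fA(S)\otimes\fA'$, and a circuit $u$ of spread at most $\ell$ such that
\[
\norm{\omega\otimes\omega'-(u\cdot\Omega)|_S}\leq\varepsilon .
\]
The auxiliary system may have sites outside $S$.
\end{defn}

The next lemma is a version of the decomposition in \cite{HHKL}.

\begin{lem}\label{lem:circuit}
Given a uniformly invertible set and $m$, there is $C_m$ such that each of its states is $(\ell,C_mR^d\ell^{-m})$-invertible on every cube of radius $R\geq\ell\geq1$.
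\end{lem}

\begin{proof}
We use the estimates (L1) of \S\ref{app:locality}. Truncating the generator to the concentric cube of radius $2R$ changes $\alpha$ on the given cube by $O(R^{-\infty})$. We may therefore assume that $\alpha$ is implemented by the unitary evolution $U$ of a path $F$ on the larger cube. We may also assume $\ell\geq2^{d+2}$. Let $a$ be the largest even integer with $2^da\leq\ell$.

Cut the lattice into slabs $ja\leq x_1<(j+1)a$. Let $F^0_v$ be the conditional expectation of $F_v$ onto the slab containing $v$, and let $U_0$ be the evolution of $F^0$. Then $U=U_0W$, where $W$ is generated by $U_0^*(F-F^0)U_0$. The terms of this interaction decay faster than any power of the distance from $v$ to the walls of the slabs. Obtain $U_1$ from $W$ as $U_0$ was obtained from $U$, but with the slabs shifted by $a/2$. Every $v$ is at distance at least $a/4$ from one of the two families of walls, so $\norm{W-U_1}\leq C_mR^da^{-m}$.

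Both $U_0$ and $U_1$ factor over slabs and have bounded generators. Repeating the construction in the other coordinates preserves these factorizations and yields $2^d$ layers of gates of diameter less than $a$.
\end{proof}

\subsection{Local excision}

\begin{defn}
A \emph{$\delta$-excision} of a state $\omega$ at $(z,\ell)$ is an element $T\in\fA(B^\circ(z,5\ell))$ with $0\leq T\leq1$ and $\omega(1-T)\leq\delta$ such that
\[
TbT\leq(\omega\otimes\id)(b)+\delta
\]
for all $k$ and all $b\in\fA(B(z,2\ell))\otimes M_k(\C)$ with $0\leq b\leq1$.
\end{defn}

\begin{lem}\label{lem:excision}
Fix $(z,\ell)$.
\begin{enumerate}[{\rm (i)}]
\item The $\delta$-excisions of $\omega$ form a convex set. If $\norm{\omega-\psi}\leq\eta$ on $B(z,5\ell)$, they are $(\delta+\eta)$-excisions of $\psi$.
\item If $T$ and $T'$ are $\delta$-excisions of $\omega$ and $\omega'$, then $T\otimes T'$ is a $2\delta$-excision of $\omega\otimes\omega'$.
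\item If $\omega$ is $(\ell,\delta)$-invertible on a set containing $B(z,5\ell)$, it has a $\delta$-excision.
\item Let $\omega\otimes\omega'=\Omega\circ\alpha$ as in Definition \ref{def:invertible}, let $P$ be the projection onto $\Omega$ in $B(z,3\ell)$, and put $T^\infty=(\id\otimes\omega')(\alpha^{-1}(P))$. Then $\omega(T^\infty)=1$, and $E_{B(z,4\ell)}T^\infty$ is an $O(\ell^{-\infty})$-excision.
\item If each member of a weak$^*$-continuous family over a metrizable space has a $\delta$-excision, $\delta>0$, then there is a continuous family of $2\delta$-excisions. Over a manifold it may be chosen smooth.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), the map $T\mapsto TbT$ is operator convex when $b\geq0$, and the norm of a functional equals its completely bounded norm. For (ii), apply the inequality for $T'$ and then that for $T$. Part (v) follows from (i) by a partition of unity.

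For (iii), let $P$ be as in (iv), and put $\chi=u\cdot\Omega$, $\Pi=uPu^*$, and $T=(\id\otimes\omega')(\Pi)$. Then $T$ is supported in $B(z,4\ell)$, and $\omega(1-T)\leq\delta$ because $\chi(\Pi)=1$. Since $u^*bu$ is supported in $B(z,3\ell)$, we have $\Pi b\Pi=(\chi\otimes\id)(b)\Pi$. The Schwarz inequality for the conditional expectation $\id\otimes\omega'$ gives
\[
TbT\leq(\id\otimes\omega')(\Pi b\Pi)=(\chi\otimes\id)(b)\,T\leq(\omega\otimes\id)(b)+\delta .
\]
For (iv), repeat this with $\Pi=\alpha^{-1}(P)$. By (L1), each statement about supports holds up to $O(\ell^{-\infty})$.
\end{proof}

\subsection{Continuous parent Hamiltonians}
That a single invertible state is gapped is shown in \cite[\S 2.2]{AKS}. The point of the next theorem is continuity.

\begin{thm}\label{thm:parent}
Let $\sQ$ be a uniformly invertible set of states of $\fA$, with the weak$^*$ topology. There is a bounded family of interactions $H(\omega)$, $\omega\in\sQ$, such that $H_v(\omega)\geq0$, $\omega(H_v(\omega))=0$, and $\omega$ is a ground state of $H(\omega)$ with gap $1/4$. Each map $\omega\mapsto H_v(\omega)$ is continuous in every seminorm.
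\end{thm}

\begin{proof}
Put $\ell_n=3^n\ell_0$, with $\ell_0$ large. Lemmas \ref{lem:circuit} and \ref{lem:excision} give $\delta_n$-excisions $T_{v,n}$ at $(v,\ell_n)$ that are continuous in $\omega$, with $\delta_n=O(\ell_n^{-\infty})$ uniformly in $v$ and $\omega$. Consider the contractions
\[
a_{v,n}=(1-T_{v,0})(1-T_{v,1})\cdots(1-T_{v,n})\in\fA(B(v,2\ell_{n+1})).
\]
We have $\omega(a_{v,n}^*a_{v,n})\leq\omega(1-T_{v,n})\leq\delta_n$, and therefore
\[
\norm{a_{v,n+1}-a_{v,n}}^2=\norm{T_{v,n+1}a_{v,n}^*a_{v,n}T_{v,n+1}}\leq\delta_n+\delta_{n+1}.
\]
So $a_{v,n}$ converges in every seminorm $\norm{\cdot}_{v,m}$, uniformly in $v$ and $\omega$, to an element $a_v$ of the Gelfand ideal of $\omega$. Moreover $\norm{a_v-a_{v,0}}_{v,m}=O(\ell_0^{-\infty})$. Set $H_v=a_v^*a_v$. Only the gap remains to be proved.

Fix $\omega$ and write $\omega\otimes\omega'=\Omega\circ\alpha$, with GNS vector $\Psi$. Construct $T'_{v,n}$ and $a'_v$ for $\omega'$ in the same way, and put
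\[
\tilde q_v=\alpha^{-1}(q_v),\qquad e_v=\tilde q_v(1-a_v)(1-a_v').
\]
Then $e_v\Psi=0$. Up to $O(\ell_0^{-\infty})$ in each seminorm, $e_v$ equals $b\,T_{v,0}T'_{v,0}$ with $b=E_{B(v,2\ell_0)}\tilde q_v$. As $(\omega\otimes\omega')(b)=O(\ell_0^{-\infty})$, Lemma \ref{lem:excision}(ii) shows that this product has norm $O(\ell_0^{-\infty})$. It is supported in $B(v,5\ell_0)$, so $\norm{e_v}_{v,m}=O(\ell_0^{-\infty})$ for all $m$. Lemma \ref{lem:relative}, applied to $\alpha(e_v^*e_v)$, now gives
\[
\sum_v\norm{e_v\xi}^2\leq\tfrac14\sum_v\norm{\tilde q_v\xi}^2
\]
once $\ell_0$ is large, independently of $\omega$.

Take $\xi=(c\otimes1)\Psi$ with $c\in\fA$ local. Then $\sum_v\norm{\tilde q_v\xi}^2$ is finite, and it is at least $\omega(c^*c)-|\omega(c)|^2$. Since $a_v'\xi=0$, we have $\norm{\tilde q_v\xi}\leq\norm{e_v\xi}+\norm{a_v\xi}$. Squaring and summing gives
\[
\tfrac14\sum_v\norm{\tilde q_v\xi}^2\leq\sum_v\norm{a_v\xi}^2=-i\,\omega(c^*\delta_H(c)).\qedhere
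\]
\end{proof}

\begin{cor}\label{cor:forget}
Let $\sK$ be any convex set of interactions containing $H(\sQ)$, with the topology of termwise convergence, and let $0<\gamma\leq1/4$. Then the projection
\[
\{(H,\omega)\in\sK\times\sQ:\ \omega\text{ is a ground state of $H$ with gap }\gamma\}\longrightarrow\sQ
\]
is a homotopy equivalence.
\end{cor}

\begin{proof}
The theorem gives a section. Since \eqref{eq:gap} is a convex condition on $H$, the straight-line homotopy retracts the space onto it.
\end{proof}

\section{The higher Berry class of a smooth family}\label{sec:smooth}

We recall the construction of \cite[\S 4.3]{KSo}, written with the \v{C}ech complex of a conical partition as in \cite{AKY}. The chains of \cite{KSo} give elements of this complex when their indices are summed over the cones. We use self-adjoint generators, so our class differs from theirs by a constant factor.

A family of states $\omega$ over a manifold $X$ is \emph{smooth} if $\omega(a)$ is a smooth function for each almost local $a$ and $d\omega=\omega\circ\delta_G$ for some smooth one-form $G$ with values in interactions. We call $\delta_G$ a \emph{connection}. The family is \emph{smooth gapped} if, in addition, it satisfies \eqref{eq:gap} for a smooth family $H$ and some $\gamma>0$.

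Suppose $\omega$ is smooth and pointwise invertible. Cover $X$ by small coordinate balls with a subordinate partition of unity $\rho_i$. Parallel transport along rays gives, on the $i$th ball,
\begin{equation}\label{eq:charts}
\omega_x\otimes\omega_i'=\Omega_i\circ\alpha_{i,x},
\end{equation}
with generators depending smoothly on $x$. Thus $\omega$ is uniformly invertible on compact sets. It is also smooth gapped, since $H_v=\sum_i\rho_i\,(\id\otimes\omega_i')(\alpha_{i,x}^{-1}(q_v))$ has gap $1$.

Partition $\Z^d$ into the cones $C_i=S_i\setminus S_{i+1}$, $0\leq i\leq d$, where $S_0=\Z^d$, $S_i=\{x_1,\dots,x_i>0\}$, and $S_{d+1}=\varnothing$. For $I\subset\{0,\dots,d\}$, let $\fD_I$ consist of the derivations $\delta_F$ for which each $\norm{F_v}_{v,m}$ decays faster than any power of $\max_{i\in I}\dist(v,C_i)$. There is no decay condition for $I=\varnothing$. Then $[\fD_I,\fD_J]\subset\fD_{I\cup J}$. For $I=\{0,\dots,d\}$ the sum $\sum_vF_v$ converges, and we identify $\delta_F$ with the traceless part of this sum.

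Let $e_0,\dots,e_d$ be variables of degree $-1$ that anticommute with each other and with one-forms. Smooth forms with values in $\bigoplus_I\fD_Ie_I$ constitute a differential graded Lie algebra with differential $d+\partial$, where $\partial=\sum_i\partial/\partial e_i$. A derivation $g$ \emph{preserves} $\omega$ if $\omega\circ g=0$.

\begin{defn}
A \emph{descent} for $\omega$ is an element $\G=\sum_Ig_Ie_I$, where $g_I$ is an $(|I|+1)$-form, such that $g_\varnothing$ is a connection, every other $g_I$ preserves $\omega$, and
\begin{equation}\label{eq:MC}
(d+\partial)\G+\tfrac12[\G,\G]=0 .
\end{equation}
Its \emph{Berry form} is the $(d+2)$-form $\omega(g_{\mathrm{top}})$, where $g_{\mathrm{top}}=g_{\{0,\dots,d\}}$.
\end{defn}

\begin{prop}[\cite{KSo}]\label{prop:KS}
A smooth gapped family has a descent. Any descent given near a closed subset of $X$ agrees near that subset with a global one. The Berry form is closed, and its class $\KS(\omega)$ depends only on $\omega$. This class is natural, additive under stacking, and unchanged by a change of block size or a bounded displacement of the sites.
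\end{prop}

\begin{proof}
Let $\cF$ and $\cI$ be the filters \eqref{eq:filters} of $H$, and put $\pi_i=E_{S_i}-E_{S_{i+1}}$. Applied termwise, these maps are well defined on derivations. They satisfy $\sum_i\pi_i=\id$ and $\pi_i\fD_I\subset\fD_{I\cup\{i\}}$. Define
\[
s(a)=\sum_ie_i\Big(\cF\pi_ia+\cI[\cF\pi_i\delta_H,a]\Big).
\]
By \eqref{eq:filterid} and $\cF\delta_H=\delta_H$, we have $\partial s+s\partial=\id$. Every derivation in the range of $\cF$ preserves $\omega$, so $s(a)$ preserves $\omega$ whenever $a$ does.

Let $\G_k$ denote the part of $\G$ of degree $k$ in the $e_i$. Starting from a connection $\G_0=g_\varnothing$, set
\begin{equation}\label{eq:recursion}
\G_{k+1}=-s(R_k),\qquad R_k=d\G_k+\tfrac12\sum_{i+j=k}[\G_i,\G_j].
\end{equation}
The curvature $R_0$ preserves $\omega$, and $\nabla=d+[g_\varnothing,\,\cdot\,]$ respects the property of preserving $\omega$. Inductively, $R_k$ preserves $\omega$, and $\partial R_k=0$ by the Bianchi identity. Hence $\partial\G_{k+1}=-R_k$, which is \eqref{eq:MC}. To extend a local descent $\G'$, first extend its connection by a partition of unity. Then add to $\G_{k+1}$ the $\partial$-closed element $\G'_{k+1}+s(R_k)$, multiplied by a cutoff supported where the lower components agree.

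We have $d\,\omega(g_{\mathrm{top}})=\omega(\nabla g_{\mathrm{top}})$. By \eqref{eq:MC} this is a signed sum of terms $\omega([g_I,g_J])$ with $I,J$ nonempty, and these vanish. Two descents extend to one over $X\times[0,1]$, so their Berry forms are cohomologous. Finally, descents pull back and add, and the spaces $\fD_I$ are insensitive to block size and bounded displacements.
\end{proof}

There is a preferred connection. Since $\nabla\delta_H$ preserves $\omega$, equation \eqref{eq:filterid} shows that $\cI(\delta_{dH})$ differs from any connection by a form that preserves $\omega$. It is therefore itself a connection. We write $b(H)$ for the top component produced by \eqref{eq:recursion} from $\G_0=\cI(\delta_{dH})$. This observable-valued form is defined for \emph{every} smooth family $H$, gapped or not, once the filter function is fixed. For a smooth gapped family,
\begin{equation}\label{eq:canonical}
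\KS(\omega)=[\omega(b(H))].
\end{equation}

\section{Continuous families on a torus}\label{sec:torus}

In this section $\psi$ is a state of a finite spin system on $\T$, and a \emph{resolution} is a number $r=2^{-j}\leq1/32$.

\subsection{Unfurling}

\begin{defn}
A \emph{$\delta$-parent} of $\psi$ at resolution $r$ is a family $h_z\in\fA(B^\circ(z,5r))$, $z\in(r\Z/\Z)^d$, such that $\psi(h_z)\leq\delta$ and $1-T_z\leq h_z\leq2$ for some $\delta$-excision $T_z$ of $\psi$ at $(z,r)$.
\end{defn}

The $\delta$-parents form a convex set. Lifting the sites and the terms $h_z$ gives a Hamiltonian $H^{(k)}$ on each cover $\R^d/k\Z^d$, and a periodic finite-range interaction $H$ on $\R^d$.

\begin{prop}\label{prop:unfurl}
There are $\delta_*,\gamma_*,C>0$, depending only on $d$, with the following property. Let $\delta\leq\delta_*$, let $\psi$ be $(r,\delta)$-invertible on $\T$, and let $h$ be a $\delta$-parent at resolution $r$.
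\begin{enumerate}[{\rm (i)}]
\item Each $H^{(k)}$ has a nondegenerate ground state with gap at least $\gamma_*$.
\item These ground states converge as $k\to\infty$ to a state $\hat\psi$. After stacking with a second state, $\hat\psi$ is obtained from a product state by a flow followed by a periodic circuit of spread at most $r$. On blocks of side $r$, the seminorms of the generator of the flow are bounded in terms of $d$. In particular, $\hat\psi$ is invertible.
\item On $B(0,1/8)$ we have $\norm{\hat\psi-\psi}\leq C(\delta r^{-d})^{1/2}$.
\end{enumerate}
Parts {\rm (i)} and {\rm (ii)} also hold for convex combinations of the Hamiltonians of $\delta$-parents at resolutions $r$ and $2r$.
\end{prop}

\begin{proof}
Let $\psi'$, $u$, and $\Omega$ witness the invertibility of $\psi$. Lemma \ref{lem:excision}(iii) gives $\delta$-excisions $T_z'$ of $\psi'$. Put
\[
k_z=u^*(h_z+1-T_z')u .
\]
Then $k_z$ is supported in $B(z,6r)$, $0\leq k_z\leq3$, and $\Omega(k_z)\leq5\delta$.

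Let $q_z$ be the excitation projection of the block $z+[0,r)^d$. The projection $b=uq_zu^*$ is supported in $B(z,2r)$, and $(\psi\otimes\psi')(b)\leq\delta$. With $S=T_z\otimes T_z'$, Lemma \ref{lem:excision}(ii) gives $SbS\leq3\delta$. Hence
\[
b\leq2SbS+2(1-S)^2\leq6\delta+2(h_z+1-T_z'),
\]
that is,
\begin{equation}\label{eq:lower}
q_z\leq2k_z+6\delta .
\end{equation}

The balls $B(z,6r)$ lift isometrically to every cover, and so do the gates of $u$. Thus $u$ lifts to a circuit $\tilde u$ that conjugates the sum of the two decoupled Hamiltonians into the sum $K$ of all lifts of the $k_z$. Lemma \ref{lem:stability} applies to $K$. A sum of two decoupled Hamiltonians has a nondegenerate ground state with gap $\gamma_*$ only if both summands do, which proves (i). Part (ii) follows from the last statement of that lemma and (L3).

For convex combinations, use the same $u$, $\Omega$, and $\psi'$ at both resolutions, and work with blocks of side $2r$. Summing \eqref{eq:lower} over the $2^d$ small blocks in a large one shows that both Hamiltonians $K$ satisfy the hypotheses of Lemma \ref{lem:stability}. These hypotheses are convex.

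For (iii), the ground energy of $K$ is at most $\Omega(K)\leq5\delta(k/r)^d$. The ground state is invariant under deck translations. By \eqref{eq:lower}, its expected number of excited blocks in one period cube is at most $16\delta r^{-d}$. It is therefore within $8(\delta r^{-d})^{1/2}$ of $\Omega$ on that cube. Now apply $\tilde u$.
\end{proof}

\subsection{The class of an admissible family}
Put $\varepsilon_1=\delta_*/4$. A continuous family $\psi$ over a manifold $X$ is \emph{admissible} if each $\psi_x$ is $(1/32,\varepsilon_1)$-invertible on $\T$. By Lemma \ref{lem:excision}, it has a \emph{smooth} family of $\delta_*$-parents at resolution $1/32$.

By (L2), the ground states on each finite cover have the connection $\cI(\delta_{dH^{(k)}})$. Integrate this equation along paths in $X$ and let $k\to\infty$ using (L3). We find $d\hat\psi=\hat\psi\circ\cI(\delta_{dH})$, and iteration shows that expectation values are smooth. The inequality \eqref{eq:gap} also passes to the limit. Thus $\hat\psi$ is a smooth gapped family, and we define
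\[
\beta_\T(\psi)=\KS(\hat\psi)\in H^{d+2}(X;\R).
\]

\begin{lem}\label{lem:torusclass}
The class $\beta_\T$ has the following properties.
\begin{enumerate}[{\rm (i)}]
\item It is independent of the parents, natural under smooth maps, and invariant under continuous homotopies of admissible families.
\item It may be computed at any resolution $r$ for which every $\psi_x$ is $(r,\varepsilon_1)$-invertible.
\item If $\psi$, $\psi'$, and $\psi\otimes\psi'$ are admissible, then $\beta_\T(\psi\otimes\psi')=\beta_\T(\psi)+\beta_\T(\psi')$.
\item For each finite spin system on $\T$ there is $\eta>0$ such that moving every site by less than $\eta$ does not change $\beta_\T(\psi)$, provided $\psi$ is admissible before and after.
\end{enumerate}
\end{lem}

\begin{proof}
Linear interpolation between two choices of parents gives a smooth gapped family over $X\times[0,1]$. So does a choice of parents for a homotopy. This proves (i). Part (ii) follows in the same way from the last sentence of Proposition \ref{prop:unfurl}.

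For (iii), choose smooth $2\varepsilon_1$-excisions $T_z$ and $T'_z$. Since $1-T_z\otimes T_z'\leq(1-T_z)+(1-T'_z)$, the right side is a $\delta_*$-parent of $\psi\otimes\psi'$. Its unfurled ground state is $\hat\psi\otimes\hat\psi'$.

For (iv), take $r=1/32$. Choose $\eta$ so small that no site enters one of the closed balls $B(z,2r)$ and no site leaves one of the open balls $B^\circ(z,5r)$. A parent then remains a parent, and the unfurled family changes only by a bounded displacement.
\end{proof}

\section{Topological invariance}\label{sec:main}

\subsection{The setup}
Let $p=(\frac12,\dots,\frac12)\in\T$. An open parallelizable $d$-manifold immerses in $\R^d$ \cite{Hir}, so there is a smooth immersion $\varphi:\T\setminus\{p\}\to\R^d$. After composing with an affine map, $\varphi(0)=0$ and $D\varphi(0)=1$. After a $C^1$-small modification, $\varphi(y)=y$ near $0$. Put
\[
Y_1=\{y:\dist(y,p)\geq\tfrac1{10}\},\qquad Y_2=\{y:\dist(y,p)\geq\tfrac15\}.
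\]
Let $c:\T\to\T$ be the map, radial about $p$, that sends $B(p,\frac15)$ to $p$, stretches radii in $[\frac15,\frac25]$ linearly onto $[0,\frac25]$, and is the identity elsewhere. It is Lipschitz. By compactness we can fix the following constants, which depend only on $d$.
\begin{itemize}
\item Numbers $0<\kappa<1/40$ and $L$ such that $\varphi$ is the identity on $B(0,\kappa)$ and is $L$-bi-Lipschitz on $B(y,3\kappa)$ for all $y\in Y_1$. We put $L'=L\operatorname{Lip}(c)$.
\item A number $\theta>0$ with $L\theta\leq\kappa/2$ and $L'\theta\leq1/32$, such that $\varphi(B(y,3\kappa))$ contains the closed $\theta$-neighborhood of $\varphi(B(y,2\kappa))$ for all $y\in Y_2$.
\item Points $y_1,\dots,y_n\in Y_2$ such that the balls $B(y_i,\kappa/2)$ cover $Y_2$.
\end{itemize}
Finally, set
\[
D=\max_{Y_1}|\varphi|,\qquad M=D/\theta,\qquad\varepsilon=\varepsilon_1^2/(24n).
\]

Given a spin system on $\Z^d$ and $R>0$, put $\lambda=R/D$ and
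\[
\Lambda_\lambda=\{y\in Y_1:\lambda\varphi(y)\in\Z^d\}.
\]
This is a finite set. Give each $y\in\Lambda_\lambda$ a copy of the Hilbert space at $\lambda\varphi(y)$. For $y\in Y_2$, the map $\lambda\varphi$ induces an embedding $j_y$ of the algebra of $\Lambda_\lambda\cap B(y,\kappa)$ into $\fA(B_R)$.

\begin{defn}
A \emph{$\delta$-model} of a hermitian functional $\mu$ on $\fA(B_R)$ is a state $\sigma$ of the spin system $\Lambda_\lambda$ such that
\[
\norm{\sigma|_{B(y,\kappa)}-\mu\circ j_y}\leq\delta\quad\text{for all }y\in Y_2 .
\]
\end{defn}

The $\delta$-models form a convex set. Let $\mathcal H$ be the Hilbert space of $\Lambda_\lambda$, and let $\sigma^\sharp$ be the canonical purification of $\sigma$, given by the vector $\sigma^{1/2}\in\mathcal H\otimes\overline{\mathcal H}$. It depends continuously on $\sigma$. We regard $\sigma^\sharp$ as a state on $\T$ by placing each site $y$ at the position $c(y)$, and placing $\overline{\mathcal H}$ at $p$ as a single site.

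\subsection{Filling the puncture}
The following lemma is the central step. Its conclusion holds for \emph{every} model, and this allows models to be chosen continuously.

\begin{lem}\label{lem:fill}
Let $\omega$ be $(\ell,\eta)$-invertible on $B_R$, where $\ell\leq R/M$. Then $\omega$ has an $\eta$-model. If $\sigma$ is any $\delta$-model of $\omega$, then $\sigma^\sharp$ is $\big(L'\ell/\lambda,\,2\sqrt{n(\delta+2\eta)}\big)$-invertible on $\T$.
\end{lem}

\begin{proof}
Let $\omega'$, $u$, and $\Omega$ witness the invertibility of $\omega$. Pull back the auxiliary sites and the product state to $Y_1$ along $\lambda\varphi$, and call the resulting product state $\tilde\Omega$. Until the last paragraph, sites keep their positions in $Y_1$.

A \emph{lift} of a gate of $u$ is a copy of that gate on a set of sites of diameter at most $\kappa$ that maps bijectively onto its support. Distinct lifts from one layer are disjoint, since $\varphi$ is injective on balls of radius $\kappa$. Hence all lifts together form a circuit $\tilde u$ of spread at most $L\ell/\lambda\leq\kappa/2$. Let $y\in Y_2$. By the choice of $\theta$, every gate meeting $\lambda\varphi(B(y,2\kappa))$ has a lift in $B(y,3\kappa)\subset Y_1$. So the gates that can affect an observable in $B(y,\kappa)$ correspond exactly, and
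\[
(\tilde u\cdot\tilde\Omega)|_{B(y,\kappa)}=(u\cdot\Omega)\circ j_y .
\]
The two marginals of $\tilde u\cdot\tilde\Omega$ are therefore $\eta$-models of $\omega$ and $\omega'$. Call the second one $\sigma'$.

Now let $\sigma$ be any $\delta$-model of $\omega$. On each $B(y_i,\kappa)$, the state $\sigma\otimes\sigma'$ is within $\delta+\eta$ of $(\omega\otimes\omega')\circ j_{y_i}$, and so within $\delta+2\eta$ of $\tilde u\cdot\tilde\Omega$. Put
\[
\xi=\tilde u^*\big(\sigma^{1/2}\otimes\sigma'^{\,1/2}\big).
\]
Let $P_i$ and $P$ be the projections onto $\tilde\Omega$ in $B(y_i,\kappa/2)$ and in $Y_2$, respectively. Since $\tilde uP_i\tilde u^*$ is supported in $B(y_i,\kappa)$,
\[
\norm{(1-P)\xi}^2\leq\sum_{i=1}^n\ev{\xi,(1-P_i)\xi}\leq n(\delta+2\eta).
\]
We may assume that the right side is less than $1$. The state of $\xi$ is then within $2\sqrt{n(\delta+2\eta)}$ of the state of $P\xi/\norm{P\xi}=\tilde\Omega_{Y_2}\otimes\xi_0$.

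The vector $\xi_0$ lives on the sites outside $Y_2$ and on the two purifying sites. After applying $c$, all of these lie at $p$. Thus $\xi_0$ is prepared from a product vector by one gate of diameter zero. This gate followed by $\tilde u$ is a circuit of spread at most $L'\ell/\lambda$, and $\sigma'^{\,\sharp}$ is the required auxiliary state.
\end{proof}

Let $\sU_R$ be the set of hermitian functionals $\mu$ on $\fA(B_R)$ at distance less than $\varepsilon$ from some $(R/M,\varepsilon)$-invertible state $\omega$. It is an open subset of a finite-dimensional real vector space. Each such $\mu$ has a $2\varepsilon$-model, so a partition of unity gives a continuous family $\sigma$ of $3\varepsilon$-models over $\sU_R$. Any $3\varepsilon$-model of $\mu$ is a $4\varepsilon$-model of $\omega$, and $2\sqrt{6n\varepsilon}=\varepsilon_1$. By Lemma \ref{lem:fill}, the family $\sigma^\sharp$ is admissible.

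\begin{defn}
We set $\beta_R=\beta_\T(\sigma^\sharp)\in H^{d+2}(\sU_R;\R)$.
\end{defn}

Let $X$ be a manifold and $f:X\to\sU_R$ a continuous map. Then $f$ is homotopic to a smooth map, and any two families of $3\varepsilon$-models of $f$ are joined by a straight line. Lemma \ref{lem:torusclass}(i) therefore gives
\begin{equation}\label{eq:anymodel}
f^*\beta_R=\beta_\T(\sigma^\sharp)\quad\text{for every continuous family $\sigma$ of $3\varepsilon$-models of }f .
\end{equation}

\subsection{Independence of the scale}
We now prove parts (i) and (ii) of the main theorem.

\begin{thm}\label{thm:scale}
Let $\omega$ be a weak$^*$-continuous family of states over a space $X$. If $\omega|_{B_R}$ takes values in $\sU_R$ for all $R$ in an interval, then $\omega^*\beta_R$ is constant on that interval. If $\omega$ is uniformly invertible, this applies to all large $R$. The resulting class $\beta(\omega)$ is natural, additive, and invariant under weak$^*$-continuous homotopies with uniformly invertible image.
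\end{thm}

\begin{proof}
Real singular cohomology classes are detected by maps from finite complexes, and a finite complex is a retract of an open subset of a Euclidean space. So we may assume that $X$ is a manifold. It suffices to show that the class is locally constant in $\lambda$.

Fix $\lambda$ and let $\lambda'$ be close to it. Since $Y_1$ is compact and $\varphi$ is a local diffeomorphism, each point of $\Lambda_{\lambda'}$ is close to a unique point of $\Lambda_\lambda$ over the same lattice site. This identifies $\Lambda_{\lambda'}$ with a subset of $\Lambda_\lambda$ whose complement lies in $\partial Y_1$. Moreover, each set $\Lambda_{\lambda'}\cap B(y',\kappa)$ with $y'\in Y_2$ is identified with a subset of $\Lambda_\lambda\cap B(y,\kappa)$ for some $y\in Y_2$. Indeed, otherwise one fixed subset would violate this along a sequence $\lambda'\to\lambda$, and a limit point of the centers $y'$ would give a contradiction, the balls being closed.

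Choose continuous $3\varepsilon$-models at scale $\lambda$, and let $\sigma$ be their restrictions to $\Lambda_{\lambda'}$. By the above, $\sigma$ is a family of $3\varepsilon$-models at scale $\lambda'$. Let $\Omega_0$ be a fixed product state on the remaining sites. Since $\partial Y_1$ meets none of the balls $B(y,\kappa)$ with $y\in Y_2$, the states $\sigma\otimes\Omega_0$ are $3\varepsilon$-models at scale $\lambda$. Their purifications are $\sigma^\sharp\otimes\Omega_0^\sharp$. The family $\sigma^\sharp$ is admissible also for the positions at scale $\lambda$, because $\Omega_0^\sharp$ can be counted as part of the auxiliary state. A constant family has class zero. Now \eqref{eq:anymodel} and Lemma \ref{lem:torusclass}(iii),(iv) show that the classes at $\lambda$ and $\lambda'$ agree.

By Lemma \ref{lem:circuit}, a uniformly invertible set restricts into $\sU_R$ for all large $R$. Naturality and homotopy invariance follow. For additivity, take $R$ large and choose continuous $\varepsilon$-models of both families. Their tensor product is a family of $2\varepsilon$-models of the stack, and Lemma \ref{lem:torusclass}(iii) applies.
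\end{proof}

\subsection{Approximation by smooth periodic families}\label{sec:approx}
Let $\omega$ be a weak$^*$-continuous, uniformly invertible family over a compact manifold, and fix $K>d$. For a small resolution $r$, put
\[
\lambda=r^{-2},\qquad\ell=\lambda r=\lambda^{1/2},\qquad R=D\lambda .
\]
By Lemma \ref{lem:circuit}, each $\omega_x$ is $(\ell/L',O(\lambda^{-\infty}))$-invertible on $B_R$. Choose continuous $\lambda^{-K}$-models $\sigma$. By Lemma \ref{lem:fill}, $\sigma^\sharp$ is $(r,O(\lambda^{-K/2}))$-invertible. Choose smooth $O(\lambda^{-K/2})$-parents at resolution $r$, unfurl, and dilate $\R^d$ by $\lambda$. Call the resulting Hamiltonians and ground states $H^\lambda$ and $\psi^\lambda$. Proposition \ref{prop:unfurl}, Lemma \ref{lem:torusclass}(ii), and \eqref{eq:anymodel} give the following.

\begin{prop}\label{prop:approx}
For large $\lambda$, the states $\psi^\lambda$ form a smooth family of invertible ground states of periodic, finite-range, gapped Hamiltonians. Their spin system coincides with the original one on $B_{\kappa\lambda}$, and
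\[
\sup_x\norm{(\psi^\lambda_x-\omega_x)|_{B_{\kappa\lambda}}}=O(\lambda^{(d-K)/4}),\qquad\KS(\psi^\lambda)=\beta(\omega).
\]
\end{prop}

\subsection{The smooth case}
It remains to prove part (iii) of the main theorem.

\begin{thm}\label{thm:compare}
If $\omega$ is a smooth family of invertible states over a compact manifold, then $\beta(\omega)=\KS(\omega)$.
\end{thm}

\begin{proof}
We make the choices of \S\ref{sec:approx} so that the Berry forms of $\psi^\lambda$ and $\omega$ become close. Throughout, interactions are indexed by blocks of side $\ell$, and we use one filter function, adapted to the gap $\min(1,\gamma_*)$.

With the notation of \eqref{eq:charts}, let $P_{i,v}$ be the projection onto $\Omega_i$ in $B(\ell v,3\ell)$, and put
\[
H^\infty_v=\sum_i\rho_i\,(\id\otimes\omega'_i)\big(\alpha_{i,x}^{-1}(1-P_{i,v})\big).
\]
The balls $B(\ell v,3\ell)$ cover the lattice, so $\omega$ is a ground state of $H^\infty$ with gap $1$. Let
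\[
H^\flat_v=E_{B(\ell v,4\ell)}H_v^\infty\ \text{ if }|v|\leq\kappa\ell/2,\qquad H^\flat_v=0\ \text{ otherwise}.
\]
For large $\lambda$, the interaction $H^\flat$ is supported in $B_{\kappa\lambda}$, so it belongs to both spin systems. It does not depend on $K$.

For $|v|\leq\kappa\ell/2$, Lemma \ref{lem:excision}(i),(iv) shows that $1-H_v^\flat$ is an $O(\lambda^{-\infty})$-excision of $\omega$. It is therefore an $O(\lambda^{-K})$-excision of $\sigma^\sharp$. We may thus take $H^\lambda_v=H^\flat_v$ for these $v$ and their periodic translates.

The other terms can be chosen with derivatives bounded by powers of $\lambda$. Indeed, $x\mapsto\omega_x|_{B_R}$ has Lipschitz constant $O(\lambda^d)$. So the models $\sigma$ can be obtained from a partition of unity at the scale $\lambda^{-K-d-1}$, and they have a polynomial Lipschitz constant. By the Powers--St{\o}rmer inequality $\norm{\sigma^{1/2}-\tau^{1/2}}_2^2\leq\norm{\sigma-\tau}_1$, the family $\sigma^\sharp$ is H\"older continuous with a polynomial constant. The excisions can then also be obtained from a partition of unity at a polynomially small scale.

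Call a $\lambda$-dependent smooth family of interactions \emph{moderate} if each of its $x$-derivatives is $O(\lambda^t)$ in every seminorm, where $t$ may depend on the order of the derivative but not on the seminorm. For elements of $\fD_I$ we include the seminorms weighted by powers of the distances to the cones. Call a moderate family \emph{negligible} if, for every $a<1/2$, its terms with $|v|\leq\lambda^a$ and all their derivatives are $O(\lambda^{-\infty})$ in every seminorm. By (L1), the families $H^\lambda$, $H^\infty$, and $H^\flat$ are moderate, and their undifferentiated seminorms are bounded independently of $\lambda$. The differences $H^\lambda-H^\flat$ and $H^\infty-H^\flat$ are negligible.

We follow these properties through the recursion \eqref{eq:recursion}. Both are preserved by $d$ and by the $\pi_i$. Brackets of moderate families are moderate, and are negligible if one factor is negligible. To see the latter, consider $\sum_w[F_w,F'_v]$ for $|v|\leq\lambda^a$, and choose $a<a'<1/2$. In the terms with $|w|\leq\lambda^{a'}$, one factor is $O(\lambda^{-\infty})$. The other terms sum to $O(\lambda^{-\infty})$ by the commutator estimate in (L1). Next, the bounds in (L1) for the three time evolutions are polynomial in time and independent of $\lambda$. Duhamel's formula expresses their $x$-derivatives and their differences through iterated brackets. Since the filter function decays rapidly, $\cF$ and $\cI$ preserve both properties. For the same reason, replacing $H^\lambda$ or $H^\infty$ by $H^\flat$ in a filter changes its value on a moderate family by a negligible one.

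By induction, the top components computed from $H^\lambda$ and from $H^\infty$ differ from the one computed from $H^\flat$ by negligible families. Their terms are $O(\lambda^t(1+|v|)^{-m})$ for a fixed $t$ and all $m$. Summing over $v$ gives
\[
\norm{b(H^\lambda)-b(H^\flat)}+\norm{b(H^\infty)-b(H^\flat)}=O(\lambda^{-\infty}).
\]
Furthermore, $b(H^\flat)$ takes values in $\fA(B_{\kappa\lambda})$ and has norm $O(\lambda^{t_0})$, where $t_0$ is \emph{independent of $K$}. Proposition \ref{prop:approx} now yields
\[
\psi^\lambda(b(H^\lambda))-\omega(b(H^\infty))=O(\lambda^{t_0+(d-K)/4}),
\]
uniformly on $X$. For $K>d+4t_0$ this tends to zero. By \eqref{eq:canonical}, the left side is a closed form that represents $\beta(\omega)-\KS(\omega)$ for every large $\lambda$. All periods of this class therefore vanish.
\end{proof}

Call an assignment of classes \emph{local} if there are $M',\varepsilon'>0$ such that, for every $R_0$, two families receive the same class whenever the following hold: both are $(R/M',\varepsilon')$-invertible on $B_R$ for all $R\geq R_0$, their spin systems agree on $B_{R_0}$, and their restrictions to $B_{R_0}$ are within $\varepsilon'$. The assignment $\beta$ is local, by Theorem \ref{thm:scale} and a straight-line homotopy in $\sU_{R_0}$.

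\begin{prop}\label{prop:unique}
On weak$^*$-continuous, uniformly invertible families over compact manifolds, $\beta$ is the only local assignment that agrees with $\KS$ on smooth families. In particular, it does not depend on the immersion $\varphi$.
\end{prop}

\begin{proof}
Let $\beta'$ be another such assignment. Choose $R_0$ so that $\omega$ is $(R/M',\varepsilon'/2)$-invertible on $B_R$ for $R\geq R_0$. Move each site of $\psi^\lambda$ to a nearest point of $\Z^d$. We claim that for large $\lambda$ the family $\psi^\lambda$ is $(R/M',\varepsilon')$-invertible on $B_R$ for all $R\geq R_0$.

For $R\leq\kappa\lambda/2$ this follows from Proposition \ref{prop:approx}. For $R\geq\kappa\lambda/2$, apply Lemma \ref{lem:circuit} on blocks of side $\ell$ to the flow in Proposition \ref{prop:unfurl}(ii). This suffices because $R/\ell\to\infty$, while the remaining circuit has at most $2^d+1$ layers and spread $O(\ell)$. Hence $\beta'(\omega)=\beta'(\psi^\lambda)=\KS(\psi^\lambda)=\beta(\omega)$.
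\end{proof}

\section{Examples and consequences}\label{sec:examples}

\subsection{Iterated pumps}
The following families are obtained by Kitaev's pumping construction and are studied in \cite{WQB}. We compute their class in the notation of \S\ref{sec:smooth}.

\begin{prop}\label{prop:pump}
For every $d\geq0$ there is a smooth family $\omega^{(d)}$ of invertible states on $\Z^d$, parametrized by $S^{d+2}$, that contains a product state and has $\KS(\omega^{(d)})\neq0$.
\end{prop}

\begin{proof}
For $d=0$ take the pure states of a spin-$\frac12$ particle. Up to a constant, the Berry form is the curvature of the ground state line bundle, which is nontrivial \cite[\S 5.1]{SMQ}.

Let $d\geq1$. Composing $\omega^{(d-1)}$ with a map of degree one, we get a family $\nu$ that equals a product state near the closed lower hemisphere of $S^{d+1}$. Let $\bar\nu$ be its composite with the reflection in the equator. On the lower hemisphere, act on $\nu\otimes\bar\nu$ by on-site unitaries that fix symmetric vectors and pass from the identity to the swap. This deforms $\nu\otimes\bar\nu$ into a family that factors through the upper hemisphere. Hence $\nu\otimes\bar\nu$ extends smoothly over the disk $D^{d+2}$.

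Over $S^{d+1}\times[0,1]$, place $\nu$ on the even layers $x_1=j$ and $\bar\nu$ on the odd ones. Cap off one end using the pairs of layers $(2j-1,2j)$, and the other end using the pairs $(2j,2j+1)$. This defines $\omega^{(d)}$. It is smooth and contains a product state, so it is invertible.

Choose descents for $\nu$ and $\bar\nu$ in the variables $e_1,\dots,e_d$, and extend their sum over the disk by Proposition \ref{prop:KS}. Each layer, or each pair over a cap, then has a descent $\G^j$ with connection $g^j$. Put $f_j=0$ for $j<0$ and $f_j=1$ for $j>0$. Let $f_0$ increase from $0$ near the first cap to $1$ near the second. The two layers of every pair then have the same value of $f$. Define
\[
a=\sum_j\big(g^j+f_j(\G^j-g^j)\big),\qquad\varrho=(d+\partial)a+\tfrac12[a,a],\qquad\G=a-e_0\varrho .
\]
The Bianchi identity for $a$ gives \eqref{eq:MC}. Terms involving $e_1,\dots,e_d$ come only from layers $j\geq0$, while $\varrho$ preserves the state and comes only from layers $j\leq0$. Thus $\G$ is a descent. Its top component comes from layer $0$ over the cylinder. If $B$ is the Berry form of $\nu$, then the Berry form of $\G$ is $\pm\,d(f_0B)=\pm\,df_0\wedge B$. Its integral is $\pm\int_{S^{d+1}}B\neq0$.
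\end{proof}

\subsection{Noncontractible spaces of states}

\begin{cor}
Let $d\geq1$.
\begin{enumerate}[{\rm (i)}]
\item If $\sQ$ is a uniformly invertible set containing the image of $\omega^{(d)}$, then $\omega^{(d)}$ has infinite order in $\pi_{d+2}(\sQ)$, for the weak$^*$ topology on $\sQ$.
\item For all large $R$, every continuous extension of $\omega^{(d)}|_{B_R}$ over the disk $D^{d+3}$, by arbitrary mixed states, contains a state at distance at least $\varepsilon$ from every $(R/M,\varepsilon)$-invertible state on $B_R$.
\end{enumerate}
\end{cor}

\begin{proof}
For large $R$, restriction maps $\sQ$ continuously into $\sU_R$. By Theorem \ref{thm:compare} and Proposition \ref{prop:pump}, the class $\beta_R$ pairs nontrivially with the sphere $\omega^{(d)}$. So no nonzero multiple of this sphere is null-homotopic in $\sU_R$. Both claims follow.
\end{proof}

By \cite{SP}, the family $\omega^{(d)}$ does extend weak$^*$-continuously over the disk through pure states. Part (ii) says that at every large scale $R$, any such extension contains a state that no circuit of spread $R/M$ prepares on $B_R$ from a product state with error less than $\varepsilon$.

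\appendix
\section{Locality and stability}

\subsection{Locality estimates}\label{app:locality}
Fix $\gamma>0$ and a real, even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $(-\gamma,\gamma)$. If $\tau_t$ is the time evolution of $H$, the \emph{filters} of $H$ are
\begin{equation}\label{eq:filters}
\cF(a)=\int w(t)\tau_t(a)\,dt,\qquad\cI(a)=-\int w(t)\int_0^t\tau_s(a)\,ds\,dt .
\end{equation}
They satisfy
\begin{equation}\label{eq:filterid}
a=\cF(a)+\cI(\delta_H(a)).
\end{equation}
If $\omega$ is a ground state with gap $\gamma$, its GNS vector is an eigenvector of every $\cF(a)$.

We use the following standard results; see \cite{HW,BMNS,NSY,KSo,BTW}. Their constants are independent of the volume and of the dimensions of the sites.

\begin{enumerate}
\item[(L1)] One has $\norm{[a,b]}_{v,m}\leq C_{m,k}(1+|v-v'|)^{-k}\norm{a}_{v',m+k}\norm{b}_{v,m+k}$. Let $\alpha_t$ be the flow of a path in a bounded set of interactions. Then $\norm{\alpha_t^{\pm1}(a)}_{v,m}\leq p_m(|t|)\norm{a}_{v,m}$ for a polynomial $p_m$ depending only on that set. For $|t|\leq1$ and $a$ supported in a finite set $S$, the element $\alpha_t^{\pm1}(a)$ is within $C_m|S|k^{-m}\norm{a}$ of its conditional expectation onto the $k$-neighborhood of $S$. The same holds with matrix coefficients. Flows depend smoothly on their generators, with derivatives and differences given by Duhamel's formula.
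\item[(L2)] Let $K(s)$ be a smooth path of Hamiltonians on a finite system, with nondegenerate ground states and gap at least $\gamma$. The solution of $U'=-i\,\cI_s(K')U$, $U(0)=1$, maps the ground state of $K(0)$ to that of $K(s)$.
\item[(L3)] For a path of periodic finite-range interactions, the filters of local observables on the covers $\R^d/k\Z^d$ converge to those on $\R^d$ as $k\to\infty$. So do the generators and flows of (L2), applied to local observables.
\end{enumerate}

\subsection{Stability of the gap}
The next lemma belongs to the stability theory of \cite{Yar,BHMi,MZ}. We include the usual spectral flow argument because we need constants that are independent of the dimensions of the sites.

\begin{lem}\label{lem:stability}
Given $d$ and $A\geq1$, there is $\delta_0>0$ with the following property. Let $\Omega$ be a product vector on $(\Z/m\Z)^d$ and let $\delta\leq\delta_0$. Suppose that $k_v\in\fA(B(v,A))$ satisfy
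\[
0\leq k_v\leq A,\qquad\Omega(k_v)\leq A\delta,\qquad q_v\leq A(k_v+\delta).
\]
Then $\sum_vk_v$ has a nondegenerate ground state with gap at least $1/(2A)$. This ground state is obtained from $\Omega$ by the flow {\rm (L2)} of a linear path of finite-range Hamiltonians. The path has the same periods as the data, and the generator of the flow is bounded in terms of $d$ and $A$.
\end{lem}

\begin{proof}
Let $1-Q_v$ be the projection onto $\Omega$ in $B(v,A)$. Put $k_v^0=Q_v(k_v+\delta)Q_v$ and $V_v=k_v-k_v^0$. Then $K_0=\sum_vk^0_v$ satisfies $K_0\Omega=0$ and $K_0\geq N/A$. Since $\norm{k_v(1-Q_v)}\leq A\sqrt\delta$, we have $\norm{V_v}=O(\sqrt\delta)$.

Let $K(s)=K_0+s\sum_vV_v$ and $\gamma=1/(2A)$. Suppose that the two lowest eigenvalues of $K(s)$ differ by at least $\gamma$ for $0\leq s\leq t$, and let $U(s)$ be as in (L2). Differentiating $U^*KU$ and using \eqref{eq:filterid} gives
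\[
U(t)^*K(t)U(t)=K_0+\sum_vW_v,\qquad W_v=\int_0^tU(s)^*\cF_s(V_v)U(s)\,ds .
\]
The vector $\Omega$ is an eigenvector of each $W_v$, and $\norm{W}_{d+2}=O(\sqrt\delta)$ by (L1). Subtract the eigenvalues from the $W_v$. The resulting Hamiltonian annihilates $\Omega$, and by Lemma \ref{lem:relative} it is at least $(1/A-O(\sqrt\delta))N$. For small $\delta_0$, the gap of $K(t)$ is therefore at least $3/(4A)>\gamma$. By continuity of the eigenvalues, the assumption holds up to $t=1$.
\end{proof}

\end{document}
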